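\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\a{\alpha}
\def\b{\beta}
\def\t{\theta}
\def\vp{\varphi}
\def\ve{\varepsilon}
\def\P{\mathcal P}
\def\B{\mathbb B}
\def\T{\mathbb T}
\def\C{\mathcal C}

\title[Weighted inequalities in the Jacobi setting]{Necessary and sufficient conditions for weighted inequalities in the Jacobi setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nowak, Sj\"ogren and Szarek proved, for all $\a,\b>-1$, that the basic operators of Jacobi harmonic analysis are Calder\'on-Zygmund operators. These operators therefore satisfy $L^p$ bounds with all $A_p$ weights and weak type $(1,1)$ bounds with all $A_1$ weights. We characterize the vector-valued Jacobi multipliers and generalized Riesz transforms for which each of the two conclusions holds. When $\max(\a,\b)>-1/2$, the criteria are $L^2$ boundedness and explicit size conditions, with no kernel smoothness. In the remaining range these conditions do not suffice, and for Hilbert space valued multipliers each conclusion is equivalent to its counterpart for Fourier series.
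\end{abstract}

\maketitle

\section{Introduction}

This paper takes up the main theorem of Nowak, Sj\"ogren and Szarek \cite{NSS} and determines which operators share its consequences. For $\a,\b>-1$, let
$$
\mathcal J=-\frac{d^2}{d\t^2}-\frac{\a-\b+(\a+\b+1)\cos\t}{\sin\t}\frac{d}{d\t}+\Big(\frac{\a+\b+1}2\Big)^2
$$
be the Jacobi operator on $[0,\pi]$, with the measure
$$
d\mu(\t)=w(\t)\,d\t,\qquad w(\t)=\Big(\sin\frac\t2\Big)^{2\a+1}\Big(\cos\frac\t2\Big)^{2\b+1}.
$$
Its orthonormal eigenfunctions are the Jacobi trigonometric polynomials $\P_n$, with $\P_n(0)>0$. The eigenvalues are $\lambda_n^2$, where $\lambda_n=|n+(\a+\b+1)/2|$. Since the reflection $\t\mapsto\pi-\t$ interchanges the parameters, \emph{we assume $\a\ge\b$}.

Extending \cite{NS}, Theorem 5.1 of \cite{NSS} shows that the Riesz-Jacobi transforms, the Poisson maximal operator, the mixed square functions and the multipliers of Laplace and Laplace-Stieltjes type are Calder\'on-Zygmund operators. By \cite[Corollary 5.2]{NSS}, they have the following properties.
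\begin{itemize}
\item[(S)] Boundedness on $L^p(v\,d\mu)$ for all $1<p<\infty$ and $v\in A_p$.
\item[(W)] Weak type $(1,1)$ with respect to $v\,d\mu$ for all $v\in A_1$.
\end{itemize}
As usual, it is part of (S) and (W) that the bounds depend on $v$ only through an upper bound for its Muckenhoupt constant. All these operators have the form
\begin{equation}\label{T}
Tf=\sum_{n\ge0}m(n)\lambda_n^{-D}\langle f,\P_n\rangle_{d\mu}\,\partial_\t^D\P_n .
\end{equation}
Here $D\ge0$ is an integer and $m$ takes values in a Banach space $\B$, whose norm we write $|\cdot|$. For $D\ge1$ we put $m(0)=0$ and omit the term $n=0$. Thus $m=1$ gives the Riesz transforms, and $D=0$, $m(n)=\{e^{-t\lambda_n}\}_{t>0}$ gives the maximal operator. In \cite{NSS} the sequence $m$ is always smooth, and the standard kernel estimates proved there are only sufficient for (S) and (W). Our object is to find necessary and sufficient conditions for an \emph{arbitrary} sequence $m$, the operator being initially defined on cosine polynomials.

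Fix an even $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Let $\psi_0=\chi$ and $\psi_k=\chi(2^{-k}\cdot)-\chi(2^{1-k}\cdot)$ for $k\ge1$, and put
$$
\kappa_k(x)=\sum_{n\ge0}\psi_k(n)m(n)e^{inx},\qquad
K_j(\t,\vp)=\sum_{n\ge0}\chi(2^{-j}n)m(n)\lambda_n^{-D}\partial_\t^D\P_n(\t)\P_n(\vp).
$$
We shall use three conditions.
\begin{itemize}
\item[(A)] $T$ is bounded from $L^2(d\mu)$ to $L^2_\B(d\mu)$.
\item[(F)] For every $\eta>0$, uniformly in $N=2^k$ and $|x|\le\pi$,
\begin{align}
|\kappa_k(x)|&\lesssim N(1+N|x|)^{\eta-1},\label{F1}\\
|\kappa_k(x)|&\lesssim N(1+N|x|)^{\eta-\a-3/2}(\pi-|x|+1/N)^{\b+1/2}.\label{F2}
\end{align}
\item[(G)] For every $1<q<\infty$, uniformly in $j\ge0$ and $0<r<\pi$,
$$
\Big(\frac1{\mu([0,r])}\int_{r<\t\le2r}|K_j(\t,0)|^q\,d\mu(\t)\Big)^{1/q}\lesssim\frac1{\mu([0,r])}.
$$
\end{itemize}
Condition (F) involves only ordinary Fourier series. Condition (G) is the Calder\'on-Zygmund growth estimate, in the mean and at the single point $\vp=0$.

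For $\a>-1/2$ we prove in Theorem \ref{thm:main} that
$$
\mathrm{(S)}\iff\mathrm{(A)}+\mathrm{(F)},\qquad\mathrm{(W)}\iff\mathrm{(A)}+\mathrm{(F)}+\mathrm{(G)}.
$$
Here (A) is automatic when $\B$ is a Hilbert space. For $\a\le-1/2$ these criteria fail, see Proposition \ref{pro:ex}. In that range, for Hilbert spaces $\B$, Theorem \ref{thm:low} shows that each of (S) and (W) is equivalent to the same property of the Fourier multiplier $(i\operatorname{sgn}n)^Dm(|n|)$ on the circle. So the answer does not depend on $\a$ and $\b$ there. We do not solve the resulting classical problem on the circle. For $\a\le-1/2$ and a general Banach space, we give only the sufficient condition of Remark \ref{rem:CZ}.

Earlier multiplier theorems for Jacobi expansions give sufficient smoothness conditions; see \cite{CS,GT,Mu}, and \cite{DSY} for Muckenhoupt weights in a general framework. The results of \cite{NSS} were carried over to symmetrized expansions in \cite{La}. The recent papers \cite{OSS,CJLL,LLL} go in another direction, proving unweighted weak type bounds with universal constants for particular operators. The closest predecessor we know is the characterization of unweighted $L^p$ Hankel multipliers by Garrig\'os and Seeger \cite{GS}. From it we take the idea of passing between the kernel at the origin and the Fourier transform of the multiplier. The splitting into local and Hardy type parts goes back to Muckenhoupt and Stein \cite{MS}. Playing a small loss against a fixed gain is familiar from rough singular integrals \cite{DR}, and Theorem \ref{thm:low} belongs to the tradition of transplantation theorems \cite{As,Mu,CNS}.

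Section \ref{sec:rep} gives a representation of $\P_n$ and of the kernels. Section \ref{sec:prep} contains preparatory results, and Section \ref{sec:ker} the kernel estimates implied by (F). The main theorem is proved in Section \ref{sec:main}, and Section \ref{sec:low} treats the low type parameters.

We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of the running variables, and $X\simeq Y$ if also $Y\lesssim X$. Balls $B(\t,r)$, the maximal operator $M$ and the classes $A_p$ refer to $([0,\pi],d\mu)$, or to the circle $\T$ when we work there. We put $M_sf=(M|f|^s)^{1/s}$. On $\T$, $|x|$ is the distance to $0$. The variable $\mu([0,\t])$ turns $\mu$ into Lebesgue measure, so the classical theory of weights \cite{GR,CMP} applies. In particular, (W) implies (S) by extrapolation.

\section{Jacobi polynomials and kernels}\label{sec:rep}

Put $a=\a+1/2$, $b=\b+1/2$ and $\rho=(\a+\b+1)/2$, so that $a\ge b>-1/2$. Let $d(\t)=\min(\t,\pi-\t)$, and let $a_\t$ be $a$ for $\t\le\pi/2$ and $b$ otherwise. Define
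$$
\omega_N(\t)=(\t+1/N)^a(\pi-\t+1/N)^b,\qquad\gamma_\pm(\t)=(2\pi w(\t))^{-1/2}e^{\pm i(\rho\t-a\pi/2)}.
$$
There are $c,C>0$ such that for $N\gtrsim1$ and $0<r\le r'\lesssim1$
\begin{equation}\label{ball}
\mu(B(\t,1/N))\simeq\frac{\omega_N(\t)^2}N,\qquad\Big(\frac r{r'}\Big)^C\lesssim\frac{\mu(B(\t,r))}{\mu(B(\t,r'))}\lesssim\Big(\frac r{r'}\Big)^c.
\end{equation}

An \emph{$N$-symbol} is a smooth function $s$ on $\mathbb R$ with $|s^{(l)}|\lesssim N^{-l}$ for each $l\ge0$. If it is supported in an interval of length $\lesssim N$, Poisson summation gives, for every $A$,
\begin{equation}\label{poisson}
\Big|\sum_ns(n)e^{inx}\Big|\lesssim N(1+N|x|)^{-A}.
\end{equation}
We call $\Phi\ge0$ \emph{tempered} if $\Phi(y)\lesssim(1+N|x-y|)^C\Phi(x)$ for some $C$; functions on $[0,\pi]$ are extended evenly to $\T$. The following consequence of \eqref{poisson} will be used repeatedly.
\begin{itemize}
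\item[($*$)] A tempered majorant of a trigonometric polynomial of degree $\lesssim N$ remains a majorant, up to a constant, when the coefficients are multiplied by an $N$-symbol or when $N^{-1}\partial$ is applied.
\end{itemize}

The next result is a symbol form of the classical asymptotics. In it, $s_\pm$ denote $N$-symbols depending on $\t$, with bounds uniform in $\t$ and $N$.

\begin{pro}\label{pro:rep}
Let $N\ge1$, $N/4\le n\le4N$ and $\t\in[0,\pi]$.
\begin{itemize}
\item[(i)] $\P_n(\t)=\omega_N(\t)^{-1}\sum_\pm s_\pm(n)e^{\pm in\t}$.
\item[(ii)] If $d(\t)\ge1/N$, then
$$
\lambda_n^{-D}\partial_\t^D\P_n(\t)=\sum_\pm(\pm i)^D\gamma_\pm(\t)e^{\pm in\t}\Big(1+\frac{s_\pm(n)}{Nd(\t)}\Big).
$$
\item[(iii)] If $a_\t=0$, then $\P_n(\t)=\sum_\pm\gamma_\pm(\t)e^{\pm in\t}(1+s_\pm(n)/N)$.
\end{itemize}
\end{pro}

\begin{proof}
For bounded $N$ there is nothing to prove, and then $n=0$ may be included. Let $N$ be large. The argument works in any range $n\simeq N$ and does not use $\a\ge\b$, so by reflection we may assume $\t\le\pi/2$. We have $\P_n(\t)=c_nP_n^{(\a,\b)}(\cos\t)$ with
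$$
c_n^2=\frac{(2n+2\rho)\Gamma(n+1)\Gamma(n+2\rho)}{\Gamma(n+\a+1)\Gamma(n+\b+1)}.
$$
By Stirling's formula and Cauchy's estimates, $c_n=\sqrt{2n}(1+s(n)/N)$ for an $N$-symbol $s$. Likewise, $N^{-a}\P_n(0)$ and its reciprocal are $N$-symbols.

\noindent\textbf{Case 1:} $\t\le1/N$. Here $\P_n(\t)=\P_n(0)\,{}_2F_1(-n,n+2\rho;\a+1;\sin^2\frac\t2)$. For complex $|n|\lesssim N$, the ratio of the terms of orders $l+1$ and $l$ is $\mathcal O((\frac1{l+1}+\frac1N)^2)$. The series is thus bounded and holomorphic in $n$, and so gives an $N$-symbol. Since $e^{-in\t}$ is also one, (i) follows.

\noindent\textbf{Case 2:} $1/N\le\t\le\pi/2$. We use the generating function \cite[(4.4.5)]{Sz}
$$
\sum_nP_n^{(\a,\b)}(\cos\t)z^n=\frac{2^{\a+\b}}{\Lambda(1-z+\Lambda)^\a(1+z+\Lambda)^\b},\qquad\Lambda^2=(1-ze^{i\t})(1-ze^{-i\t}).
$$
Since $(1\mp z)^2-\Lambda^2=\mp2z(1\mp\cos\t)$, it extends holomorphically, with polynomial growth, to the plane slit along $z=e^{s\pm i\t}$, $s\ge0$. On the slits the same identity gives
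$$
|\Lambda|\gtrsim\sqrt{s\t},\qquad\frac{\t}{1+s/\t}\lesssim|1-z+\Lambda|\lesssim\t e^s(1+s/\t),\qquad1\lesssim|1+z+\Lambda|\lesssim e^s.
$$
Moving the contour in Cauchy's formula onto the slits, we get
$$
P_n^{(\a,\b)}(\cos\t)=\sum_\pm e^{\pm in\t}\int_0^\infty e^{-ns}g_\pm(s)\,ds,\qquad|g_\pm(s)|\lesssim\t^{-a}s^{-1/2}(1+s/\t)^{|\a|}e^{Cs}.
$$
The boundary values of $\Lambda$ on a slit are opposite. Hence $g_\pm$ is $1/\Lambda$ times a constant multiple of the even part, in $\Lambda$, of $(1-z+\Lambda)^{-\a}(1+z+\Lambda)^{-\b}$. For small $s/\t$ we have $|\Lambda|^2\simeq s\t$ and $|1-z|\simeq\t$. It follows that, for some $\tilde\gamma_\pm(\t)$ and all $s>0$,
$$
|g_\pm(s)-\tilde\gamma_\pm(\t)s^{-1/2}|\lesssim\t^{-a}s^{-1/2}(s/\t)(1+s/\t)^{|\a|}e^{Cs}.
$$
The Laplace transform of this error is $\t^{-a}N^{-1/2}(N\t)^{-1}$ times an $N$-symbol. This gives (ii) for $D=0$, the leading coefficients being identified by Darboux's formula \cite[Theorem 8.21.8]{Sz}. It also gives (i).

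For $D\ge1$ we iterate the identity \cite[(4.21.7)]{Sz}
$$
\partial_\t\P_n^{\a,\b}(\t)=-\tfrac12\sqrt{n(n+2\rho)}\,\sin\t\;\P_{n-1}^{\a+1,\b+1}(\t).
$$
Then $\partial_\t^D\P_n$ is a sum over $l\le D$ of terms $N^ls(n)Q(\t)(\sin\t)^{\max(2l-D,0)}\P_{n-l}^{\a+l,\b+l}(\t)$, with $N$-symbols $s$ and fixed trigonometric polynomials $Q$. By the case $D=0$, the $l$th term has amplitudes of size $N^Dw^{-1/2}(Nd(\t))^{l-D}$. The term $l=D$ supplies the leading part of (ii).

Finally, by \cite[(4.1.5)]{Sz}, $\P_n^{-1/2,\b}(\t)$ is a fixed multiple of $(-1)^n\P_{2n}^{\b,\b}((\pi-\t)/2)$. As $(\pi-\t)/2\in[\pi/4,\pi/2]$, (iii) follows from (ii).
\end{proof}

From now on $N=2^k$, $R=|\t-\vp|$ and $\mu_R=\mu(B(\vp,R))$. Note that $|\t+\vp|\ge R$ on $\T$. Let $T_k=K_k-K_{k-1}$, with $K_{-1}=0$, and
$$
\widetilde T_k(\t,\vp)=\sum_{\sigma,\tau=\pm}(\sigma i)^D\gamma_\sigma(\t)\gamma_\tau(\vp)\kappa_k(\sigma\t+\tau\vp).
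$$
Proposition \ref{pro:rep} and ($*$) immediately give the following.

\begin{cor}\label{cor:ker}
Let $\Phi$ be an even tempered majorant of $|\kappa_k|$, and put
$$
\Gamma_k(\t,\vp)=\frac{\Phi(\t-\vp)+\Phi(\t+\vp)}{\omega_N(\t)\omega_N(\vp)}.
$$
Then $|T_k|+N^{-1}|\nabla T_k|\lesssim\Gamma_k$. If $d(\t),d(\vp)\gtrsim1/N$, or if $a\le0$, then also
\begin{equation}\label{comp}
|T_k-\widetilde T_k|\lesssim\Big(\frac1{1+Nd(\t)}+\frac1{1+Nd(\vp)}\Big)\Gamma_k,
\end{equation}
and the second fraction can be omitted when $a_\vp=0$.
\end{cor}

For $a\le0$ one uses here that $|\gamma_\pm|\lesssim1/\omega_N$, so that $|\widetilde T_k|\lesssim\Gamma_k$.

Let $Hg=\sum_{n\ge0}m(n)\hat g(n)e^{inx}$, and let $H_j$ be the same operator with $m(n)$ replaced by $\chi(2^{-j}n)m(n)$. The kernel $\widetilde K_j=\sum_{k\le j}\widetilde T_k$ acts by
\begin{equation}\label{tilde}
f\mapsto\sum_\pm(\pm i)^D\gamma_\pm(\t)H_jh(\pm\t),\qquad h(x)=2\pi\big[(\gamma_-wf)(x)+(\gamma_+wf)(-x)\big],
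\end{equation}
where the products are extended by zero to $(-\pi,0)$.

We denote by $V_j$ the kernel $K_j$ for $m=1$, $D=0$, and also the corresponding operator. In that case \eqref{poisson} gives $|T_k|\lesssim(1+NR)^{-A}/\mu(B(\vp,1/N))$. Off the diagonal $\sum_kT_k=0$, since $V_j$ tends to the identity. Summing over $k\le j$ if $2^jR\le1$, and over $k>j$ otherwise, we obtain
\begin{equation}\label{V}
|V_j(\t,\vp)|\lesssim(1+2^jR)^{-A}/\mu(B(\vp,2^{-j})).
\end{equation}
So $V_j$ is uniformly bounded on $L^p(v\,d\mu)$ for $v\in A_p$, $1\le p<\infty$. Consequently $T$ has (S) or (W) if and only if the operators $TV_j$, with kernels $K_j$, have it uniformly in $j$.

\section{Preparatory results}\label{sec:prep}

We first extract necessary conditions. For a trigonometric polynomial $g$ of degree at most $4N$, let $g^*(\t)=\sup_y|g(y)|(1+N|\t-y|)^{-L}$, with $L$ fixed and large. This is Peetre's tempered majorant \cite{Pe}.

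\begin{lem}\label{lem:P}
If $g$ is even or odd, then $g^*\lesssim(M|g|^{1/2})^2$ on $[0,\pi]$.
\end{lem}

\begin{proof}
By ($*$), $|g'|\lesssim Ng^*$. Hence $|g(y)|\le|g(x)|+C\ve g^*(y)$ for $x\in B(y,\ve/N)$, $0<\ve<1$. Taking the $L^{1/2}(d\mu)$ mean in $x$ and using \eqref{ball}, we get
$$
|g(y)|\le(1+N|\t-y|)^L\big[C_\ve(M|g|^{1/2})^2(\t)+C\ve g^*(\t)\big].
$$
Now take the supremum in $y$ and choose $\ve$ small.
\end{proof}

For a kernel $K$ and $0<r<\pi$, write
$$
[K]_q(\vp,r)=\mu(B(\vp,r))^{1-1/q}\Big(\int_{r<|\t-\vp|\le2r}|K(\t,\vp)|^q\,d\mu(\t)\Big)^{1/q}.
$$
Thus (G) says that $[K_j]_q(0,r)\lesssim1$.

\begin{lem}\label{lem:nec}
\emph{(i)} If $T$ has \emph{(S)}, then $|K_k(\t,\vp)|\lesssim(1+NR)^\eta/\mu(B(\vp,R+1/N))$ for every $\eta>0$.

\emph{(ii)} If $T$ has \emph{(W)}, then $[K_j]_q(\vp,r)\lesssim1$ for every $q<\infty$.

The analogous statements hold for Fourier multipliers on $\T$.
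\end{lem}

\begin{proof}
(i) The weights $v_y(x)=\mu(B(y,|x-y|+1/N))^{\ve-1}$ are tempered. They are comparable to $(1-\ve)$th powers of maximal functions, and so belong to $A_1$ uniformly. Let $v=v_\t/v_\vp\in A_2$, $f=V_k(\cdot,\vp)$ and $g=Tf=K_k(\cdot,\vp)$. By Lemma \ref{lem:P}, (S) and \eqref{V},
$$
g^*(\t)^2v(\t)\mu(B(\t,1/N))\lesssim\|g\|_{L^2(v\,d\mu)}^2\lesssim\|f\|^2_{L^2(v\,d\mu)}\lesssim\frac{v(\vp)}{\mu(B(\vp,1/N))}.
$$
This means that
$$
g^*(\t)^2\lesssim\mu(B(\vp,R+1/N))^{2\ve-2}\mu(B(\t,1/N))^{-\ve}\mu(B(\vp,1/N))^{-\ve},
$$
and (i) follows from \eqref{ball} with $\ve$ small.

(ii) Let $B=B(\vp,r)$ and $E=\{\t:r<|\t-\vp|\le2r,\ |K_j(\t,\vp)|>t\}$. The weight $v=(M\chi_E)^{1-\ve}$ is in $A_1$ uniformly, and equals $1$ a.e.\ on $E$. Its means over balls centered at $\vp$ are $\lesssim(\mu(E)/\mu(B))^{1-\ve}$, by Kolmogorov's inequality. Applying (W) to $V_j(\cdot,\vp)$, we get $t\mu(E)\lesssim(\mu(E)/\mu(B))^{1-\ve}$. Thus $\mu(E)/\mu(B)\lesssim(t\mu(B))^{-1/\ve}$, and it suffices to take $\ve<1/q$.

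The proofs on $\T$ are the same.
\end{proof}

The next lemma recovers $\kappa_k$ from the kernel at the origin. Put $G_k=K_{k+1}(\cdot,0)^*$.

\begin{lem}\label{lem:inv}
We have $|\kappa_k(x)|\lesssim N^{-a}\omega_N(|x|)G_k(|x|)$. Moreover, \emph{(G)} implies $[G_k]_q(0,r)\lesssim1$ for all $q<\infty$.
\end{lem}

\begin{proof}
Write $K_{k+1}(\cdot,0)=\partial^DU$, where $U=\sum\chi(n/2N)m(n)\lambda_n^{-D}\P_n(0)\P_n$. For $D=0$ let $u=U$. For $D\ge1$ obtain $u$ from $\partial^DU$ by the Fourier multiplier $(N/i\nu)^D(1-\chi(4\nu/N))$. In both cases $|u|\lesssim G_k$, by ($*$). The difference $N^DU-u$ is a cosine polynomial of degree less than $N/2$, and is therefore orthogonal to $\P_n$ for $n\ge N/2$. So on the support of $\psi_k$
$$
m(n)=N^{-a}s(n)\langle u,\P_n\rangle_{d\mu}
$$
with an $N$-symbol $s$. Proposition \ref{pro:rep}(i) and \eqref{poisson} now give
$$
|\kappa_k(x)|\lesssim N^{-a}\sum_\pm\int_0^\pi\frac{G_k(y)}{\omega_N(y)}\frac{N\,d\mu(y)}{(1+N|x\pm y|)^A}\lesssim N^{-a}\omega_N(|x|)G_k(|x|).
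$$

For the second assertion we apply Lemma \ref{lem:P} to $g=K_{k+1}(\cdot,0)$ on $(r,2r]$. The part of $g$ in $(r/2,4r]$ is handled by the boundedness of $M$ on $L^{2q}$. An interval with right endpoint $y$ that meets both $(r,2r]$ and the complement of $(r/2,4r]$ has measure $\gtrsim\mu([0,y])$. Summing (G) over dyadic intervals gives $\int_0^y|g|^{1/2}d\mu\lesssim\mu([0,y])^{1/2}$. So the remaining part contributes at most $C/\mu([0,r])$ pointwise.
\end{proof}

We turn to sufficient conditions. The \emph{Whitney intervals} are $(r,2r]$ and $[\pi-2r,\pi-r)$, where $r=2^{-l}\pi$, $l\ge2$. For such an interval $I$, let $I^*$ be its concentric double. We call $(\t,\vp)$ \emph{local} if $\t\in I$ and $\vp\in I^*$ for some $I$, and \emph{global} otherwise. For local pairs, $R\lesssim d(\t)\simeq d(\vp)$. For global pairs, $R\simeq d(\t)+d(\vp)$ if the points are on the same side of $\pi/2$, and $R\simeq1$ otherwise; in both cases $|\t+\vp|\simeq R$ on $\T$. Put
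$$
\delta_0=\min(d(\t),|\t+\vp-\pi|),\qquad\delta=\min(\delta_0,d(\vp)).
$$
A kernel $K$ is called \emph{negligible} if for each $q<\infty$ there is an $\ve>0$ such that
$$
[K]_q(\vp,r)\lesssim\min(1,r/d(\vp))^\ve.
$$

\begin{lem}\label{lem:pos}
\emph{(i)} A kernel has \emph{(S)} if, for every $\eta>0$,
\begin{equation}\label{pos}
|K(\t,\vp)|\lesssim\begin{cases}(R/\delta)^\eta/\mu_R,&(\t,\vp)\text{ global},\\ \log(2+d(\t)/R)/\mu(B(\t,d(\t))),&(\t,\vp)\text{ local}.\end{cases}
\end{equation}
If \eqref{pos} holds with $\delta_0$ in place of $\delta$, then $K$ is negligible.

\emph{(ii)} Negligible kernels have \emph{(W)}.
\end{lem}

\begin{proof}
(i) The local part is dominated by $M$. Consider the global pairs with $d(\vp)\le d(\t)$. For fixed $\t$, the distance $R$ then has one of two orders of magnitude. The set of $\vp\in B(\t,CR)$ where $\delta<tR$ has measure $\lesssim t^c\mu(B(\t,R))$, by \eqref{ball}. So H\"older's inequality, with $\eta$ small, bounds this part by $M_sf(\t)$ for any given $s>1$. This gives (S). The remaining global part is dominated by the adjoint of an operator of the same kind. The same measure estimate, in the variable $\t$, proves the last assertion.

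(ii) Let $v\in A_1$, and choose $q$ so large that $v$ satisfies the reverse H\"older inequality with exponent $q'$. Then
$$
\int_{r<|\t-\vp|\le2r}|K(\t,\vp)|v(\t)\,d\mu(\t)\lesssim[K]_q(\vp,r)\,v(\vp).
$$
Summing over dyadic $r$, we see that the part of $K$ where $R\lesssim d(\vp)$ or $R\simeq1$ is bounded on $L^1(v\,d\mu)$.

For the other pairs, $\t$ and $\vp$ are on the same side of $\pi/2$ and $d(\t)>2d(\vp)$. Let $F$ be the result of applying this part of $|K|$ to $|f|$. By Minkowski's inequality, the $L^q$ mean of $F$ over a Whitney interval $I$ is $\lesssim\inf_IMf$. Chebyshev's inequality and the $A_\infty$ property of $v$ give, for large $q$,
$$
\int_{I\cap\{F>t\}}v\,d\mu\lesssim\int_I\min(1,Mf/t)^2\,v\,d\mu.
$$
The sum over $I$ is $\lesssim\|f\|_{L^1(v\,d\mu)}/t$, by the weighted weak type $(1,1)$ of $M$.
\end{proof}

Finally, we need the weighted theorem for $L^q$-H\"ormander kernels; see \cite{KW}, and \cite{RRT} for vector-valued variable kernels.

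\begin{lem}\label{lem:CZ}
Let $K$ be the kernel of an operator bounded from $L^2$ to $L^2_\B$ on an interval with Lebesgue measure. Suppose that for each $q<\infty$ there is an $\ve>0$ such that
$$
\Big(\frac1r\int_{r<|\t-\vp|\le2r}|K(\t,\vp)-K(\t,\vp')|^q\,d\t\Big)^{1/q}\lesssim\frac1r\Big(\frac{|\vp-\vp'|}r\Big)^\ve,\qquad r\ge2|\vp-\vp'|,
$$
and that the transposed kernel satisfies the same condition. Then the operator has \emph{(S)} and \emph{(W)}, with bounds independent of the interval.
\end{lem}

The proof on the line applies to an interval as well. The transposed condition bounds the sharp maximal function by $M_{q'}f$, which gives (S). The first condition and the reverse H\"older inequality then control the bad part of the Calder\'on-Zygmund decomposition.

\section{Kernel estimates}\label{sec:ker}

In this section we assume (F). Unless otherwise stated, $\Gamma_k$ is formed with $\Phi$ equal to the minimum of the right-hand sides of \eqref{F1} and \eqref{F2}, and $\eta>0$ is as small as needed.

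\begin{lem}\label{lem:point}
For all $\a\ge\b>-1$,
\begin{equation}\label{P}
\Gamma_k(\t,\vp)\lesssim(1+NR)^\eta/\mu(B(\vp,R+1/N)).
\end{equation}
\end{lem}

\begin{proof}
Let $z\in[R,\pi]$ be either of the distances $|\t\pm\vp|$ on $\T$. By \eqref{ball}, it is enough to show that
\begin{equation}\label{claim}
\min\{1,(1+Nz)^{-a}(\pi-z+1/N)^b\}\,\frac{\mu(B(\vp,z+1/N))}{z+1/N}\lesssim\omega_N(\t)\omega_N(\vp).
\end{equation}
This statement is symmetric in $\t$ and $\vp$, up to constants.

\noindent\textbf{Case 1:} $z\le3\pi/4$. One of the points, say $\t$, satisfies $d(\t)\gtrsim z$. The left side of \eqref{claim} is then comparable to $(1+Nz)^{-\max(a,0)}\omega_N(\t)^2$. Since $R\le z$ and $b\le a$, we have $\omega_N(\t)\lesssim(1+Nz)^{\max(a,0)}\omega_N(\vp)$.

\noindent\textbf{Case 2:} $z>3\pi/4$. Let $\t\le\vp$, so that $\t\le5\pi/8$ and $\vp\ge3\pi/8$. Put $x=\t+1/N$, $y=\pi-\vp+1/N$ and $t=\pi-z+1/N$. Then $|y-t|\le x$, and we need
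$$
\min(1,N^{-a}t^b)\lesssim x^ay^b.
$$
This is clear for $a\le0$. For $b\ge0$ it follows from $t\le2Nxy$ and $b\le a$. If $b<0<a$, we use $y\le2\max(t,x)$. When $t\ge x$, this gives $x^ay^b\gtrsim N^{-a}t^b$. When $t<x$, it gives $x^ay^b\gtrsim x^{a+b}\gtrsim\min(1,t^{a+b})$, which suffices since $t\ge1/N$.
\end{proof}

For global pairs with $NR\ge1$ we also have
\begin{equation}\label{omega}
\omega_N(x)\simeq\Big(\frac{\mu_R}R\Big)^{1/2}\Big(\frac{d(x)+1/N}R\Big)^{a_x},\qquad x\in\{\t,\vp\}.
\end{equation}
Moreover, $\pi-|\t\pm\vp|\ge\delta_0$. Consequently, for such pairs,
\begin{equation}\label{glob}
\Gamma_k\lesssim\frac{(NR)^\eta}{\mu_R}\min\Big\{1,(NR)^{-a}\Big(\frac R{\delta_0}\Big)^{|b|}\Big\}\prod_{x\in\{\t,\vp\}}\Big(\frac R{d(x)+1/N}\Big)^{a_x}.
\end{equation}

\begin{lem}\label{lem:high}
Let $\a>-1/2$. The following statements hold uniformly in $j$.
\begin{itemize}
\item[(i)] On each $I^*\times I^*$, the kernel $w_IK_j$ satisfies the kernel conditions of Lemma \ref{lem:CZ}, uniformly in $I$. Here $w_I=\mu(I)/|I|$.
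\item[(ii)] The global part of $K_j$ satisfies \eqref{pos}.
\item[(iii)] If also \emph{(G)} holds, the global part of $K_j$ is negligible.
\end{itemize}
\end{lem}

\begin{proof}
(i) Fix $\vp\in I^*$, and consider $X_k=rw_I\Gamma_k(\cdot,\vp)$ on the set of $\t\in I^*$ with $R\simeq r$. By \eqref{P}, $X_k\lesssim(Nr)^c$ if $Nr\le1$, and $X_k\lesssim(Nr)^\eta$ if $Nr\ge1$. In the latter case $\omega_N^2\simeq w_I$ on $I^*$, so \eqref{F2} and $b>-1/2$ give
$$
\frac1r\int X_k\,d\t\lesssim\int_{r\lesssim z\le\pi}\Phi(z)\,dz\lesssim(Nr)^{\eta-a}.
$$
Take $\eta=a/2q$. The $L^q$ mean of $X_k$ is then $\lesssim\min(Nr,1/Nr)^\ve$ for some $\ve\in(0,1)$. Let $t=|\vp-\vp'|$. We use the gradient bound of Corollary \ref{cor:ker} when $Nt\le1$, and the size bound at $\vp$ and $\vp'$ otherwise. The required estimate follows from
$$
\sum_k\min(1,Nt)\min(Nr,1/Nr)^\ve\lesssim(t/r)^{\ve/2}.
$$
Since $\Gamma_k$ is symmetric, the transposed condition holds as well.

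(ii) By \eqref{P}, the terms with $NR\le1$ sum to $\mathcal O(1/\mu_R)$. For the others, \eqref{P} and \eqref{glob} give
$$
\mu_R\Gamma_k\lesssim\min\{(NR)^\eta,(NR)^{-\ve}(R/\delta)^C\},
$$
with $\ve>0$ and $C$ independent of small $\eta$. The sum is $\lesssim(R/\delta)^{C\eta/\ve}$, which proves (ii).

(iii) Suppose first that $\vp>\pi/2$ and $\a>\b$. The factor with $x=\vp$ in \eqref{glob} is then $\lesssim(NR)^{\max(b,0)}$, and $\max(b,0)<a$. So the preceding argument works with $\delta_0$ in place of $\delta$. The same is trivially true when $d(\vp)>d(\t)/8$. These parts are negligible by Lemma \ref{lem:pos}. When $\a=\b$, we have $K_j(\pi-\t,\pi-\vp)=(-1)^DK_j(\t,\vp)$. Thus only the region $\vp\le d(\t)/8$ remains.

There we use Corollary \ref{cor:ker} with the majorant from Lemma \ref{lem:inv}. Since $\omega_N(\t\pm\vp)\simeq\omega_N(\t)$,
$$
\Gamma_k(\t,\vp)\simeq(1+N\vp)^{-a}\sum_\pm G_k(\t\pm\vp).
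$$
Let $2^{-l-1}<\vp\le2^{-l}$. For $k\le l$ we have $|T_k(\t,\vp)-T_k(\t,0)|\lesssim N\vp\,\Gamma_k(\t,\vp)$. Therefore
$$
|K_j(\t,\vp)-K_{\min(j,l)}(\t,0)|\lesssim\sum_k2^{-\min(a,1)|k-l|}\sum_\pm G_k(\t\pm\vp).
$$
In this region $\t\pm\vp\simeq\t\simeq R$ and $w(\t\pm\vp)\simeq w(\t)$. Minkowski's inequality, (G) and Lemma \ref{lem:inv} complete the proof.
\end{proof}

\begin{lem}\label{lem:low}
If $\a\le-1/2$, then $\sum_k|T_k-\widetilde T_k|$ satisfies \eqref{pos} with $\delta_0$ in place of $\delta$.
\end{lem}

\begin{proof}
We combine \eqref{comp} and \eqref{P}. For a local pair put $d=d(\t)$. The terms with $Nd\le1$ sum to $\mathcal O(1/\mu(B(\t,d)))$, and the others are $\lesssim(1+NR)^{\eta-1}/\mu(B(\t,d))$. This gives the logarithmic bound.

For a global pair, the first fraction in \eqref{comp} contributes $\mathcal O((R/d(\t))^\eta/\mu_R)$. The second occurs only when $a_\vp<0$. In that case \eqref{glob} gives
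$$
\frac{\Gamma_k}{1+Nd(\vp)}\lesssim\frac{(NR)^{\eta-|a_\vp|}}{\mu_R},\qquad NR\ge1.
$$
These terms, like those with $NR\le1$, sum to $\mathcal O(1/\mu_R)$.
\end{proof}

\begin{rem}\label{rem:CZ}
The proof of \eqref{P} also works for $\eta<0$. So if \eqref{F1} and \eqref{F2} hold for \emph{some negative} $\eta$, summing the bounds of Corollary \ref{cor:ker} gives the growth estimate and H\"older smoothness estimates for $K_j$. Under (A), $T$ is then a Calder\'on-Zygmund operator, for all $\a\ge\b>-1$ and every $\B$. The sequences $m$ in \cite[Theorem 5.1]{NSS} satisfy $|m^{(l)}(x)|\lesssim x^{-l}$ for large $x$, and so satisfy \eqref{F1} and \eqref{F2} for all real $\eta$.
\end{rem}

\section{Weighted inequalities}\label{sec:main}

We can now state the main result.

\begin{thm}\label{thm:main}
Let $\a\ge\b>-1$ and $\a>-1/2$. Let $T$ be given by \eqref{T}, with any $D\ge0$ and any sequence $m$ in a Banach space $\B$.
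\begin{itemize}
\item[(a)] $T$ has \emph{(S)} if and only if \emph{(A)} and \emph{(F)} hold.
\item[(b)] $T$ has \emph{(W)} if and only if \emph{(A)}, \emph{(F)} and \emph{(G)} hold.
\end{itemize}
If $\B$ is a Hilbert space, \emph{(F)} implies \emph{(A)}. If $\a+\b\ge-1$, \emph{(G)} implies \emph{(F)}.
\end{thm}

The necessity of \eqref{F1} rests on a transplantation result, which holds for all parameters.

\begin{pro}\label{pro:trans}
Let $\a\ge\b>-1$. If $T$ has \emph{(S)}, then \eqref{F2} holds. If in addition $\B$ is a Hilbert space, then $H$ has \emph{(S)} on $\T$.
\end{pro}

\begin{proof}
Lemma \ref{lem:nec}(i) gives $G_k(z)\lesssim(1+Nz)^\eta(z+1/N)^{-2a-1}$, and then Lemma \ref{lem:inv} gives \eqref{F2}. Since $a>-1/2$ and $a+b>-1$, the right side of \eqref{F2} is $\lesssim N(1+N|x|)^{-c}$ for small $\eta$. In particular $|m(n)|\lesssim n+1$. Below we replace $T$ and $H$ by $TV_j$ and $H_j$, without changing notation; all bounds are uniform in $j$.

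Let $\Omega=[\pi/8,7\pi/8]$. By \eqref{comp}, $\sum_k|T_k-\widetilde T_k|\lesssim\log(2+1/R)$ on $\Omega\times\Omega$. So for $f$ supported in $\Omega$, formula \eqref{tilde} yields
\begin{equation}\label{int}
Tf(\t)=\sum_\pm(\pm i)^D\gamma_\pm(\t)Hh(\pm\t)+\mathcal O(Mf(\t)),\qquad\t\in\Omega.
\end{equation}
Let $v\in A_p(\T)$. Its restriction to $\Omega$ extends to an $A_p$ weight for $\mu$, by reflections in the variable $\mu([0,\t])$.

Let $U_1,U_2$ be closed arcs in the interior of $\Omega$, and let $\zeta$ be a smooth function supported in $\Omega$ and equal to $1$ on both arcs. Denote by $\Pi$ the projection onto the frequencies $n\ge0$. It is bounded on $L^p(v)$, also for $\B$-valued functions. Its commutator with a smooth function has a smooth kernel. Composed with $H$ on either side, such a commutator therefore maps $L^1$ into $L^\infty$.

Given a smooth $g$ supported in $U_2$, take $f=\zeta\,\Pi g/(2\pi\gamma_-w)$. Up to commutators, the first term of $h$ is $\Pi g$ and the second has only frequencies $n\le0$. Hence $Hh=Hg+\mathcal O(\|g\|_1)$. Multiplying \eqref{int} by $\zeta/\gamma_+$ and using (S), we get
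$$
\|\zeta\,Hg+\zeta_1\,(Hg)(-\,\cdot)\|_{L^p(v)}\lesssim\|g\|_{L^p(v)},\qquad\zeta_1=(-1)^D\zeta\gamma_-/\gamma_+.
$$
Now apply $\Pi$. Up to $\mathcal O(\|g\|_1)$, it preserves the first summand and annihilates the second. Each summand thus satisfies the bound separately:
\begin{equation}\label{arcs}
\|(Hg)(\pm\,\cdot)\|_{L^p(U_1,v)}\lesssim\|g\|_{L^p(v)}.
\end{equation}

With the plus sign, this bounds $H$ from $L^p(U_2,v)$ to $L^p(U_1,v)$. For the minus sign, assume that the arcs are disjoint, and factor $v=v_1v_2^{1-p}$ with $v_1,v_2\in A_1$. For $s>1$ close to $1$, the weight
$$
\tilde v=M_s\big(v_1(-\,\cdot)\chi_{U_1}\big)\,M_s(v_2\chi_{U_2})^{1-p}
$$
is in $A_p$. By the reverse H\"older inequality, $\tilde v\gtrsim v(-\,\cdot)$ on $U_1$ and $\tilde v\lesssim v$ on $U_2$. Then \eqref{arcs} for $\tilde v$ bounds $H$ from $L^p(U_2,v)$ to $L^p(-U_1,v)$.

Any two sufficiently short arcs can be rotated into one of these two positions. Since $H$ commutes with rotations, a partition of unity finishes the proof.
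\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (S). Then (A) is trivial, and \eqref{F2} holds by Proposition \ref{pro:trans}. The scalar sequences $\ell\circ m$, with $\ell$ in the unit ball of $\B^*$, have (S) uniformly. Proposition \ref{pro:trans} and Lemma \ref{lem:nec}(i) on $\T$ give \eqref{F1} for each of them, uniformly, and hence for $m$. Property (W) implies (S), and also (G) by Lemma \ref{lem:nec}(ii). This proves the necessity in (a) and (b).

Conversely, assume (A) and (F). By Lemmas \ref{lem:high}(i) and \ref{lem:CZ}, the operators $f\mapsto\chi_ITV_j(f\chi_{I^*})$ have (S) and (W), uniformly in $I$ and $j$. Since the $I^*$ have bounded overlap, so does the local part of $TV_j$. The global part has (S) by Lemmas \ref{lem:high}(ii) and \ref{lem:pos}(i). Under (G), it has (W) by Lemmas \ref{lem:high}(iii) and \ref{lem:pos}(ii).

Next, \eqref{F2} with $\eta<a$ gives $\|\kappa_k\|_{L^1(\T)}\lesssim1$, so that $m$ is bounded. For a Hilbert space, (A) then follows from Parseval's identity and the $L^2$ boundedness of the Riesz-Jacobi transforms \cite[Theorem 5.1]{NSS}.

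Finally, assume (G). Since $G_k$ is tempered, the $L^q$ bound of Lemma \ref{lem:inv} gives $G_k(z)\lesssim(1+Nz)^{C/q}(z+1/N)^{-2a-1}$ for every $q$. The first part of that lemma yields \eqref{F2}. When $a>0$ and $a+b\ge0$, \eqref{F2} implies \eqref{F1}.
\end{proof}

In particular, the growth estimate at one point can replace all the standard estimates.

\begin{cor}
Let $\a\ge\b>-1$, $\a>-1/2$ and $\a+\b\ge-1$, and let $\B$ be a Hilbert space. If $\sup_j|K_j(\t,0)|\lesssim\t^{-2\a-2}$, then $T$ has \emph{(S)} and \emph{(W)}.
\end{cor}

For an example outside Remark \ref{rem:CZ}, let $\a>-1/2$ and $m(n)=i^n(n+1)^{-s}$ with $s$ real. Then $\kappa_k(-\pi/2)\simeq N^{1-s}$ and $|\kappa_k(x)|\lesssim N^{1-s}(1+N|x+\pi/2|)^{-A}$. So (F) holds exactly when $s\ge\a+3/2$. In that case Corollary \ref{cor:ker} gives $|K_j(\t,0)|\lesssim\log(2+1/|\t-\pi/2|)$, and (G) follows. Each of (S) and (W) is thus equivalent to $s\ge\a+3/2$, the endpoint included.

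\section{Low type parameters}\label{sec:low}

Let $\C$ be the Fourier multiplier operator on $\T$ with symbol $(i\operatorname{sgn}n)^Dm(|n|)$; the value at $n=0$ is immaterial.

\begin{thm}\label{thm:low}
Let $-1<\b\le\a\le-1/2$, and let $\B$ be a Hilbert space. Then $T$ has \emph{(S)} if and only if $\C$ has \emph{(S)} on $\T$. Likewise, $T$ has \emph{(W)} if and only if $\C$ has \emph{(W)} on $\T$.
\end{thm}

We need a local way of separating positive and negative frequencies.

\begin{lem}\label{lem:sep}
Let $g=g_++g_-$, where $g_\pm(x)=\sum_{n\ge0}c_n^\pm e^{\pm i(n+\rho_0)x}$ are finite sums with coefficients in a Hilbert space, $|c_n^\pm|\le1$ and $|\rho_0|\le1$. If $U$ is an interval of length $r\le1$ and $1<q<\infty$, then
$$
\|g_\pm\|_{L^q(U)}\lesssim\|g\|_{L^q(2U)}+r^{1/q-1}.
$$
\end{lem}

\begin{proof}
Let $\zeta$ be a standard bump function equal to $1$ on $U$ and supported in $2U$. The Riesz projection on the line maps $\zeta e^{i\xi x}$ to itself if $\xi>0$, and to $0$ if $\xi\le0$, with a uniform error $\mathcal O((1+|\xi|r)^{-2})$. So it maps $\zeta g$ to $\zeta g_++\mathcal O(1/r)$. Now use its boundedness on $L^q$.
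\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}] We treat the two properties in turn.

\noindent\textbf{Property (S).} By reflection and the weighted boundedness of $\Pi$, the operator $\C$ has (S) if and only if $H$ does. One implication is therefore Proposition \ref{pro:trans}.

Assume that $H$ has (S). Lemma \ref{lem:nec}(i) gives \eqref{F1}, which implies \eqref{F2} because $a,b\le0$. By Lemmas \ref{lem:low} and \ref{lem:pos}, it suffices to treat $\widetilde K_j$. In view of \eqref{tilde}, we need only check that the even extension of $u=vw^{1-p/2}$ is in $A_p(\T)$ when $v\in A_p$. Since $a,b\le0$, we have $1/w\lesssim|U|/\mu(U)$ on each interval $U\subset[0,\pi]$. Also $u^{1-p'}=v^{1-p'}w^{1-p'/2}$. Hence
$$
\frac1{|U|^p}\int_Uu\,d\t\,\Big(\int_Uu^{1-p'}d\t\Big)^{p-1}\lesssim\frac1{\mu(U)^p}\int_Uv\,d\mu\,\Big(\int_Uv^{1-p'}d\mu\Big)^{p-1},
$$
as required.

\noindent\textbf{Property (W).} Suppose that $T$ or $\C$ has (W). Then both have (S), so $m$ is bounded and (F) holds. By Lemma \ref{lem:low}, $K_j-\widetilde K_j$ is negligible. Put
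$$
\kappa^j=\sum_{k\le j}\kappa_k,\qquad C_j(x)=i^D\kappa^j(x)+(-i)^D\kappa^j(-x).
$$
Up to an additive constant, $C_j/2\pi$ is the kernel of the smooth truncation of $\C$. We claim that for every $q<\infty$
\begin{equation}\label{Qplus}
\|\kappa^j\|_{L^q(r<|x|\le2r)}\lesssim r^{1/q-1}.
\end{equation}

If $\C$ has (W), then $C_j$ satisfies this estimate by Lemma \ref{lem:nec}(ii), and Lemma \ref{lem:sep} gives \eqref{Qplus}. If $T$ has (W), then $[\widetilde K_j]_q\lesssim1$. Take intervals $U_1,U_2$ of length $r$ whose doubles lie in $\Omega$ at distance $\gtrsim r$ from each other. Apply Lemma \ref{lem:sep} with $\rho_0=\rho$ to $(w(\t)w(\vp))^{1/2}\widetilde K_j(\t,\vp)$, first in $\t$ and then in $\vp$. For each choice of signs we get
$$
\|\kappa^j(\pm\t\pm\vp)\|_{L^q(U_1\times U_2)}\lesssim r^{2/q-1}.
$$
This bounds the $L^q$ norm of $\kappa^j$ by $Cr^{1/q-1}$ on an interval of length $r$ in $\pm U_1\pm U_2$. Each annulus in \eqref{Qplus} is covered by boundedly many such intervals of comparable length. The claim follows.

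Let $K_j^0(\t,\vp)$ be $C_j(\t-\vp)/(2\pi w(\vp))$ for local pairs and $0$ for global pairs. Then $\widetilde K_j-K_j^0$ is negligible, for the following reasons.

For global pairs, $|\gamma_\sigma(\t)\gamma_\tau(\vp)|\lesssim R/\mu_R$, by \eqref{omega} with $N\to\infty$, and $|\t\pm\vp|\simeq R$. So \eqref{Qplus} applies. To pass from $d\t$ to $d\mu$ one increases $q$ and uses the reverse H\"older inequality for $w$.

For local pairs,
$$
\gamma_\sigma(\t)\gamma_{-\sigma}(\vp)=\frac{1+\mathcal O(R/d(\vp))}{2\pi w(\vp)}.
$$
The terms with $\tau=-\sigma$ thus reproduce $K_j^0$, with an error whose $[\,\cdot\,]_q(\vp,r)$ is $\lesssim r/d(\vp)$. In the terms with $\tau=\sigma$ we have $|\t+\vp|\gtrsim d(\vp)$, and \eqref{Qplus} gives the bound $(r/d(\vp))^{1-1/q}$.

By Lemma \ref{lem:pos}(ii), $T$ has (W) if and only if the operators
$$
f\mapsto\chi_I\,C_j*(f\chi_{I^*})
$$
have (W) uniformly in $I$ and $j$. This holds if $\C$ has (W), since an $A_1$ weight on $I^*$ extends to $\T$ by reflections. Conversely, take $I=(\pi/4,\pi/2]$, and cover $\T$ by finitely many rotations of $I$. What is left of the kernel $C_j(\t-\vp)$ is supported away from the diagonal. It is bounded on $L^1(v)$ for $v\in A_1(\T)$, by \eqref{Qplus} and the reverse H\"older inequality. So $\C$ has (W).
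\end{proof}

It remains to show that the threshold $\a=-1/2$ in Theorem \ref{thm:main} is sharp. The example below is a variant of a classical multiplier construction with many bumps, cf.\ \cite{LMR}.

\begin{pro}\label{pro:ex}
Let $-1<\b\le\a\le-1/2$ and $D=0$. There is a scalar sequence $m$ satisfying \emph{(A)}, \emph{(F)} and the growth estimate $\sup_j|K_j(\t,\vp)|\lesssim1/\mu_R$, for which $T$ has neither \emph{(S)} nor \emph{(W)}.
\end{pro}

\begin{proof}
For $J\ge1$ and $J\le l<2J$, choose powers of two $W_{J,l}\ge1$, all distinct. Choose integers $Q_J\ge10\max_lW_{J,l}$ with $Q_{J+1}>2Q_J$, and put
$$
m(n)=\sum_J\sum_{l=J}^{2J-1}\epsilon_{J,l}\,\chi\Big(\frac{n-lQ_J}{W_{J,l}}\Big),\qquad\epsilon_{J,l}=\pm1.
$$
The bumps have disjoint supports, so $|m|\le1$ and (A) holds.

A bump of width $W$ lies at frequencies $n\simeq N\ge W$. It remains a $W$-symbol when multiplied by $\psi_k$, by $\chi(2^{-j}\cdot)$ or by an $N$-symbol. By \eqref{poisson}, it contributes $\mathcal O(W(1+W|x|)^{-2})$ to $\kappa_k$. Summing over the distinct $W$ gives $|\kappa_k(x)|\lesssim\min(2^k,1/|x|)$, and hence (F). Since $a,b\le0$, we have $\omega_N\gtrsim\omega_W$. So by Proposition \ref{pro:rep}(i), the bump contributes $\mathcal O((1+WR)^{-A}/\mu(B(\vp,1/W)))$ to $K_j$. The growth estimate follows by summation.

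Now let $1<p<2$ and $g=\sum_{l=J}^{2J-1}e^{ilQ_Jx}$. Then $\|g\|_p\simeq J^{1-1/p}$ and $Hg=\sum_l\epsilon_{J,l}e^{ilQ_Jx}$. By Khinchin's inequality the signs can be chosen so that $\|Hg\|_p\gtrsim J^{1/2}$ for every $J$. Thus $H$ is unbounded on $L^p(\T)$. By Proposition \ref{pro:trans}, $T$ does not have (S), and therefore does not have (W).
\end{proof}

\begin{thebibliography}{99}

\bibitem{As} R. Askey, \emph{A transplantation theorem for Jacobi series}, Illinois J. Math. 13 (1969), 583--590.

\bibitem{CJLL} R. Chen, R. Jiang, B. Li, H.-Q. Li, \emph{The Coulhon--Duong conjecture for the Riesz transform on complete Riemannian manifolds}, arXiv:2609.23503.

\bibitem{CNS} \'O. Ciaurri, A. Nowak, K. Stempak, \emph{Jacobi transplantation revisited}, Math. Z. 257 (2007), 355--380.

\bibitem{CS} W.C. Connett, A.L. Schwartz, \emph{The Littlewood-Paley theory for Jacobi expansions}, Trans. Amer. Math. Soc. 251 (1979), 219--234.

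\bibitem{CMP} D. Cruz-Uribe, J.M. Martell, C. P\'erez, \emph{Weights, extrapolation and the theory of Rubio de Francia}, Birkh\"auser, 2011.

\bibitem{DR} J. Duoandikoetxea, J.L. Rubio de Francia, \emph{Maximal and singular integral operators via Fourier transform estimates}, Invent. Math. 84 (1986), 541--561.

\bibitem{DSY} X.T. Duong, A. Sikora, L. Yan, \emph{Weighted norm inequalities, Gaussian bounds and sharp spectral multipliers}, J. Funct. Anal. 260 (2011), 1106--1131.

\bibitem{GR} J. Garc\'ia-Cuerva, J.L. Rubio de Francia, \emph{Weighted norm inequalities and related topics}, North-Holland, 1985.

\bibitem{GS} G. Garrig\'os, A. Seeger, \emph{Characterizations of Hankel multipliers}, Math. Ann. 342 (2008), 31--68.

\bibitem{GT} G. Gasper, W. Trebels, \emph{Multiplier criteria of H\"ormander type for Jacobi expansions}, Studia Math. 68 (1980), 187--197.

\bibitem{KW} D.S. Kurtz, R.L. Wheeden, \emph{Results on weighted norm inequalities for multipliers}, Trans. Amer. Math. Soc. 255 (1979), 343--362.

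\bibitem{La} B. Langowski, \emph{Harmonic analysis operators related to symmetrized Jacobi expansions for all admissible parameters}, arXiv:1512.08948.

\bibitem{LLL} B. Li, J. Li, J. Li, \emph{A geometry-independent endpoint estimate for the Littlewood--Paley $g$-function generated by the Poisson semigroup}, arXiv:2610.21847.

\bibitem{LMR} W. Littman, C. McCarthy, N. Rivi\`ere, \emph{$L^p$-multiplier theorems}, Studia Math. 30 (1968), 193--217.

\bibitem{Mu} B. Muckenhoupt, \emph{Transplantation theorems and multiplier theorems for Jacobi series}, Mem. Amer. Math. Soc. 64 (1986), no. 356.

\bibitem{MS} B. Muckenhoupt, E.M. Stein, \emph{Classical expansions and their relation to conjugate harmonic functions}, Trans. Amer. Math. Soc. 118 (1965), 17--92.

\bibitem{NS} A. Nowak, P. Sj\"ogren, \emph{Calder\'on-Zygmund operators related to Jacobi expansions}, J. Fourier Anal. Appl. 18 (2012), 717--749.

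\bibitem{NSS} A. Nowak, P. Sj\"ogren, T.Z. Szarek, \emph{Analysis related to all admissible type parameters in the Jacobi setting}, arXiv:1211.3270.

\bibitem{OSS} Y. Ouyang, D. Spector, C.B. Stockdale, \emph{A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\mathbb R^n$}, arXiv:2608.18068.

\bibitem{Pe} J. Peetre, \emph{On spaces of Triebel-Lizorkin type}, Ark. Mat. 13 (1975), 123--130.

\bibitem{RRT} J.L. Rubio de Francia, F.J. Ruiz, J.L. Torrea, \emph{Calder\'on-Zygmund theory for operator-valued kernels}, Adv. Math. 62 (1986), 7--48.

\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., Amer. Math. Soc., 1975.

\end{thebibliography}

\end{document}
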